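\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qu}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\title[The Diophantine problem in Kac--Moody groups]{The Diophantine problem in Kac--Moody groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20G44, 20E42}
\keywords{Diophantine problem, Kac--Moody group, twin building}

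\begin{document}

\begin{abstract}
We prove that an infinite split Kac--Moody group over $\F_q$ has an undecidable Diophantine problem whenever $q \geq 7$ or its type is not $2$-spherical. Nothing is assumed about the commutation relations. In particular, the result holds for all infinite groups of rank two or of right-angled type, over every finite field. We deduce that these groups have undecidable first-order theories.
\end{abstract}

\maketitle

\section{Introduction}

Kac--Moody groups, in the form constructed by Tits \cite{Tits}, are infinite-dimensional analogues of Chevalley groups. Over a finite field they are finitely generated, and they act properly on a product of two buildings. Those of affine type are essentially arithmetic groups, such as $\SL_n(\F_q[t,t^{-1}])$. The others can be very different: Caprace and R\'emy showed that many are simple, and that some are in addition finitely presented with property (T) \cite{CR09}. A recurring question is how much of the behaviour of arithmetic groups survives in this generality.

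Here we study that question for the \emph{Diophantine problem}, which asks for an algorithm to decide whether a finite system of equations over a group has a solution. Such algorithms exist for free groups \cite{Makanin}, hyperbolic groups \cite{DG} and right-angled Artin groups \cite{DM}. They do not exist for non-abelian free nilpotent groups \cite{DLS}. Bunina, Myasnikov and Plotkin showed that they also do not exist for Chevalley groups of rank at least two over $\Z$, or over an infinite finitely generated ring of positive characteristic \cite{BMP}.

Morita and Plotkin \cite{MP} used \cite{BMP} to prove undecidability for untwisted affine Kac--Moody groups over finite fields, when the underlying finite root system has rank at least two. Their proof recovers multiplication in $\F_q[t,t^{-1}]$ from commutators of root elements, and they discuss what would be needed to carry such arguments over to arbitrary types. There are two obstacles. A general Kac--Moody group over $\F_q$ comes with no infinite ring. Moreover, the commutators may carry no information: for the matrices $\left(\begin{smallmatrix}2&-m\\-n&2\end{smallmatrix}\right)$ with $m,n \geq 2$, the root groups of every prenilpotent pair commute (see \cite{CR12}). Our main result applies regardless of the commutation relations.

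\begin{theorem}\label{main-thm}
Let $G$ be an infinite split Kac--Moody group over $\F_q$, with generalised Cartan matrix $A = (a_{ij})$. Suppose that $q \geq 7$, or that $a_{ij}a_{ji} \geq 4$ for some $i \neq j$. Then the Diophantine problem in $G$ is undecidable.
\end{theorem}

Thus, for $q \geq 7$, the Diophantine problem in a split Kac--Moody group over $\F_q$ is decidable exactly when the group is finite. The same holds for every $q$ in rank two, where the infinite groups are twin tree lattices, and for every $q$ when the Weyl group is right-angled. The theorem also applies to derived subgroups and central quotients, and so to the simple groups just mentioned. It does not cover $2$-spherical types over fields with at most five elements.

The proof finds a copy of $\PSL_2(\F_q[t,t^{-1}])$ in $G$, modulo a finite subgroup, whose elementary matrices can be defined using equations. That such copies can arise in indefinite types is related to Caprace's observation that rank two matrices which are congruent modulo $q-1$ can give isomorphic groups (\cite[Lemma 4.3]{Caprace}; see also \cite{CR12}). We then recover enough arithmetic from products of four elementary matrices to apply a theorem of Denef \cite{Denef}. Gray and Levine used a reduction from the same theorem for the Baumslag--Gersten groups \cite{GL}.

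The interpretation of arithmetic also gives a result in which no constants appear.

\begin{cor}\label{main-cor}
Every group as in \cref{main-thm} has an undecidable first-order theory in the language of groups.
\end{cor}

\section{Preliminaries}

\subsection{The Diophantine problem and definable sets}

We write $[x,y] = xyx^{-1}y^{-1}$.

\begin{dfn}
An \emph{equation} over a finitely generated group $G$ has the form $w = 1$, where $w$ is a word in variables, their inverses and constants from $G$. The \emph{Diophantine problem} in $G$ is to decide whether finitely many given equations have a common solution in $G$.

A formula is \emph{positive existential} if it is built from equations using $\wedge$, $\vee$ and $\exists$. We call a subset of $G^n$ \emph{definable} if it is the set of tuples satisfying such a formula.
\end{dfn}

A positive existential sentence can be effectively rewritten as a finite disjunction of statements that a system of equations has a solution. Hence an algorithm for the Diophantine problem decides all positive existential sentences.

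\subsection{Roots and walls}

Let $A = (a_{ij})_{i,j \in I}$ be a generalised Cartan matrix, with simple roots $\rho_i$ and Weyl group $W = \langle s_i \mid i \in I\rangle$. The matrix is \emph{$2$-spherical} if $a_{ij}a_{ji} \leq 3$ whenever $i \neq j$. For $J \subseteq I$ put $W_J = \langle s_j \mid j \in J\rangle$. By a \emph{root} we mean a real root. A root $\gamma$ has a coroot $\gamma^\vee$ and a reflection $s_\gamma\colon \delta \mapsto \delta - \langle \delta,\gamma^\vee\rangle\gamma$.

We identify $\gamma$ with the half-apartment $\{u \in W \mid u^{-1}\gamma > 0\}$, whose complement is $-\gamma$. The \emph{wall} $\partial\gamma = \partial(-\gamma)$ \emph{separates} the elements of $\gamma$ from those of $-\gamma$. An element $u \in W$ is \emph{adjacent} to $\partial\gamma$ if $s_\gamma u = us_i$ for some $i$.

The walls $\partial\gamma$ and $\partial\delta$ \emph{cross} if the four sets $(\pm\gamma) \cap (\pm\delta)$ are non-empty. In that case $s_\gamma s_\delta$ has finite order \cite[Chapter 3]{AB}, and so
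\begin{equation}\label{cross}
\langle\gamma,\delta^\vee\rangle\langle\delta,\gamma^\vee\rangle \in \{0,1,2,3\}.
\end{equation}
If two distinct walls do not cross, then all the elements adjacent to one lie on the same side of the other, and signs can be chosen so that $\gamma \subsetneq \delta$.

\subsection{Kac--Moody groups and their buildings}

Let $q$ be a power of the prime $p$, and take the value on $\F_q$ of the Tits functor of any root datum with matrix $A$. By a \emph{split Kac--Moody group} $G$ we mean any subgroup of this group that contains all the root groups $U_\gamma$, modulo a subgroup of its torus on which all roots are trivial. Such a group is finitely generated, and it is infinite exactly when $W$ is. Its torus $T$ is a finite abelian group of order prime to $p$.

The group $G$ acts, preserving types, on two buildings $\Delta_+$ and $\Delta_-$. We write $u_\pm$ for the chamber of the standard apartment of $\Delta_\pm$ that corresponds to $u \in W$. We also write
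\[
e_{12}(a) = \begin{pmatrix}1&a\\0&1\end{pmatrix}, \qquad e_{21}(a) = \begin{pmatrix}1&0\\a&1\end{pmatrix}, \qquad m_0 = \begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We use the following standard facts, for which see \cite{Tits}, \cite{Remy}, \cite[Chapter 7]{Marquis} and \cite[Chapters 8 and 12]{AB}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Each root $\gamma$ gives a character $T \to \F_q^\times$, depending additively on $\gamma$. There is a homomorphism $\varphi_\gamma\colon \SL_2(\F_q) \to G$ mapping $e_{12}(\F_q)$ and $e_{21}(\F_q)$ isomorphically onto $U_\gamma$ and $U_{-\gamma}$. Put $x_\gamma(a) = \varphi_\gamma(e_{12}(a))$ and $\gamma^\vee(\lambda) = \varphi_\gamma(\diag(\lambda,\lambda^{-1})) \in T$. Then
\[
\tau x_\gamma(a)\tau^{-1} = x_\gamma(\gamma(\tau)a) \quad (\tau \in T), \qquad \delta(\gamma^\vee(\lambda)) = \lambda^{\langle\delta,\gamma^\vee\rangle}.
\]
The element $n_\gamma = \varphi_\gamma(m_0)$ normalises $T$, and acts as $s_\gamma$ on the root groups, on their characters and on the standard apartments. The torus fixes every $u_\pm$. The group $U_\gamma$ fixes $u_+$ if $u \in \gamma$, and fixes $u_-$ if $u \notin \gamma$.

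\item\label{K2} If $\gamma \subsetneq \delta$, then $[x_\gamma(a),x_\delta(b)] = \prod x_{i\gamma+j\delta}(\kappa_{ij}a^ib^j)$ for certain integers $\kappa_{ij}$. The product is over the roots $i\gamma+j\delta$ with $i,j \geq 1$.

\item\label{K3} For $u,v \in W$, let $U(u,v)$ be generated by the $U_\gamma$ with $u \in \gamma$ and $v \notin \gamma$. Each of its elements factors uniquely over these root groups, taken in any fixed order. It acts simply transitively on the chambers of $\Delta_+$ at Weyl distance $u^{-1}v$ from $u_+$. The group $U(v,u)$ does the same for $u_-$ in $\Delta_-$. The stabiliser of the pair $(u_+,v_-)$ is $T \ltimes U(u,v)$.

\item\label{K4} Every finite subgroup of $G$ stabilises a spherical residue in each of $\Delta_\pm$. A spherical residue is the building of a split adjoint semisimple group $\mathbf L$ over $\F_q$, and its stabiliser acts on it through a subgroup of $\mathbf L(\F_q)$. For a panel, this is the action of $\PGL_2(\F_q)$ on the projective line.

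\item\label{K5} For $J \subseteq I$, the elements that stabilise the $J$-residues of both $1_+$ and $1_-$ form the group $L_J = \langle T, U_{\pm\rho_j} \mid j \in J\rangle$. If $a_{ik} = 0$, then $U_{\pm\rho_i}$ commutes with $U_{\pm\rho_k}$.
\end{enumerate}

Recall also that an element of $G$ which fixes two chambers of $\Delta_\pm$ fixes every minimal gallery between them.

\subsection{The integers with divisibility}

For $k,l \in \Z$, write $k \mid^p l$ when $l = \pm kp^r$ for some $r \geq 0$. Our source of undecidability is the following.

\begin{theorem}[Denef {\cite[p.~132]{Denef}}]\label{denef}
For each prime $p$, no algorithm decides whether a finite system of linear equations and conditions of the forms $k \mid l$ and $k \mid^p l$ has a solution in $\Z$.
\end{theorem}

\section{Proof of main result}

We start with the sequences of roots that will play the part of the monomials $t^n$.

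\begin{dfn}
A \emph{line} is a sequence of roots $(\alpha_n)_{n \in \Z}$ such that $\alpha_n \subsetneq \alpha_{n+1}$ and $s_{\alpha_k}\alpha_n = -\alpha_{2k-n}$ for all $k,n$. It is \emph{closed} if every root $i\alpha_m + j\alpha_n$ with $m \neq n$ and $i,j \geq 1$ is one of the $\alpha_k$.
\end{dfn}

Any pair $\alpha_0 \subsetneq \alpha_1$ extends to a line by the rule $\alpha_{n+2} = s_{\alpha_1}s_{\alpha_0}\alpha_n$. Given a line, we put
\[
\cU = \langle U_{\alpha_n} \mid n \in \Z\rangle, \qquad \cV = \langle U_{-\alpha_n} \mid n \in \Z\rangle, \qquad h = n_{\alpha_1}n_{\alpha_0},
\]
so that $hU_{\alpha_n}h^{-1} = U_{\alpha_{n+2}}$. Since the $\alpha_n$ are nested, the roots occurring in a group $U(u,v)$ never include both an $\alpha_m$ and a $-\alpha_n$. Also, a root $i\alpha_m + j\alpha_n$ with $i,j \geq 1$ contains $\alpha_m \cap \alpha_n$, and so is never of the form $-\alpha_k$.

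The group $\cU$ need not be abelian, but one equation cuts out a large abelian subgroup.

\begin{lem}\label{lines}
Let $(\alpha_n)$ be a closed line. Then:
\begin{enumerate}
\item every element of $\cU$ is uniquely a finite product $\prod_n x_{\alpha_n}(a_n)$, taken in increasing order of $n$, and $\cU \cap \cV = \{1\}$;
\item there exist $r \geq 0$ and $N_0 \in \{\Z, 2\Z, 2\Z+1\}$ such that
\[
\cU_0 = \{x \in \cU \mid [x,h^rxh^{-r}] = 1\}
\]
is the direct sum of the groups $U_{\alpha_n}$ with $n \in N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\alpha_n + \alpha_{2k-n} = \langle\alpha_n,\alpha_k^\vee\rangle\alpha_k$. Applying $u^{-1}$, where $u$ lies in all three of these half-apartments, shows that $\langle\alpha_n,\alpha_k^\vee\rangle \geq 1$ for all $n,k$.

Put $b = \langle\alpha_0,\alpha_1^\vee\rangle$ and $c = \langle\alpha_1,\alpha_0^\vee\rangle$. Define a symmetric bilinear form on the span of $\alpha_0$ and $\alpha_1$ by
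\[
(\alpha_0,\alpha_0) = 2b, \qquad (\alpha_1,\alpha_1) = 2c, \qquad (\alpha_0,\alpha_1) = bc.
\]
Then $s_{\alpha_0}$ and $s_{\alpha_1}$ act as orthogonal reflections. Consequently $(\alpha_k,\alpha_k)$ depends only on the parity of $k$, and $\langle\alpha_n,\alpha_k^\vee\rangle = 2(\alpha_n,\alpha_k)/(\alpha_k,\alpha_k)$. In particular, $(\alpha_n,\alpha_k) > 0$ for all $n,k$.

Suppose that $\alpha_k = i\alpha_m + j\alpha_n$, with $m \neq n$ and $i,j \geq 1$. Then $(\alpha_k,\alpha_k)$ exceeds both $(\alpha_m,\alpha_m)$ and $(\alpha_n,\alpha_n)$. So the two parity classes have different norms; calling them \emph{long} and \emph{short}, we see that $k$ is long and that $m$ and $n$ are short. Pairing with $\alpha_k^\vee$ gives $2 = i\langle\alpha_m,\alpha_k^\vee\rangle + j\langle\alpha_n,\alpha_k^\vee\rangle$, and so all four positive integers on the right equal $1$. Thus $\alpha_n = -s_{\alpha_k}\alpha_m$, which means that $m+n = 2k$.

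By \ref{K2}, the only possible non-trivial commutators between the groups $U_{\alpha_n}$ therefore have the form
\begin{equation}\label{comm}
[x_{\alpha_m}(a),x_{\alpha_n}(a')] = x_{\alpha_{(m+n)/2}}(\kappa aa'),
\end{equation}
with $m,n$ short and $(m+n)/2$ long. These commutators are central in $\cU$.

(1). Existence of the factorisation follows from \eqref{comm}. Given finitely many of the $\alpha_n$, choose $u$ in all of them and $v$ in none. Their root groups lie in $U(u,v)$, so uniqueness follows from \ref{K3}. For suitable $u$ and $v$, an element of $\cU \cap \cV$ lies in both $U(u,v)$ and $U(v,u)$. It then fixes $v_+$, and is trivial by \ref{K3}.

(2). If $\cU$ is abelian, take $r = 0$ and $N_0 = \Z$. Otherwise let $N_0$ be the long class, and choose $r \geq 1$ such that $U_{\alpha_m}$ and $U_{\alpha_{m+2r}}$ do not commute for some short $m$. Conjugating by $h$ shows that this holds for every short $m$. An element with only long factors is central, so it lies in $\cU_0$.

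Suppose that $x \in \cU$ has a non-trivial short factor, and let $m$ be the largest index of one. The largest such index for $h^rxh^{-r}$ is $m+2r$. By \eqref{comm}, only the pair $(m,m+2r)$ contributes to the $U_{\alpha_{m+r}}$-factor of $[x,h^rxh^{-r}]$, and its contribution is non-trivial. Hence $x \notin \cU_0$.
\end{proof}

Note that $\cU_0$ is an elementary abelian $p$-group, normalised by $h$ and by $T$. Our next aim is to show that it is definable for a suitable closed line. We do this by locating fixed chambers, starting from the following consequence of the Borel--Tits theorem.

\begin{lem}\label{fixed}
Let $S \leq T$, and let $P \leq G$ be a finite $p$-group centralising $S$. Then $PS$ fixes a chamber in each of $\Delta_\pm$.
\end{lem}

\begin{proof}
By \ref{K4}, we can choose a $PS$-invariant spherical residue of least rank. Let $\mathbf L$ be the associated semisimple group. The Borel--Tits theorem \cite{BT} states that the normaliser of a non-trivial $p$-subgroup of $\mathbf L(\F_q)$ lies in a proper parabolic $\F_q$-subgroup. If $P$ acted non-trivially on the residue, then $PS$ would therefore stabilise a residue of smaller rank. So $P$ acts trivially on it. Finally, $S$ fixes the projection of $1_\pm$ to the residue.
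\end{proof}

We treat the two hypotheses of \cref{main-thm} separately. When $q \geq 7$, the torus is large enough to select a family of pairwise disjoint walls.

\begin{lem}\label{large-q}
If $W$ is infinite and $q \geq 7$, then there is a closed line and a definable set $D$ with $\cU_0 \subseteq D \subseteq \cU \cup \cV$.
\end{lem}

\begin{proof}
As $T$ is finite, some character of $T$ is induced by infinitely many roots. Let $S$ be its kernel, and let $\Psi$ be the set of roots that are trivial on $S$. Every root which is an integral combination of elements of $\Psi$ lies in $\Psi$.

Step 1: no two walls of $\Psi$ cross. Let $\gamma,\delta \in \Psi$. The homomorphism $(\gamma,\delta)\colon T \to (\F_q^\times)^2$ factors through the cyclic group $T/S$. Evaluating it on $\gamma^\vee(\lambda)$ and $\delta^\vee(\lambda)$, for a generator $\lambda$ of $\F_q^\times$, shows that the vectors $(2,\langle\delta,\gamma^\vee\rangle)$ and $(\langle\gamma,\delta^\vee\rangle,2)$ lie in a cyclic subgroup of $(\Z/(q-1)\Z)^2$. So $q-1$ divides their determinant $4 - \langle\gamma,\delta^\vee\rangle\langle\delta,\gamma^\vee\rangle$. Since $q-1 \geq 6$, this is incompatible with \eqref{cross}.

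Step 2: the line. Define the distance between two walls to be the least distance between elements adjacent to them. Choose two distinct walls of $\Psi$ at minimal distance, write them as $\partial\alpha_0$ and $\partial\alpha_1$ with $\alpha_0 \subsetneq \alpha_1$, and extend this pair to a line. The line lies in $\Psi$, and any two consecutive walls in it are at the same minimal distance.

Let $\partial\gamma$ be a wall of $\Psi$ that is not in the line. By Step 1, the elements adjacent to $\partial\alpha_n$ all lie on one side of $\partial\gamma$. This side is the same for $n$ and $n+1$, since otherwise a shortest gallery between these two walls would cross $\partial\gamma$, contradicting minimality. We have shown:
\begin{itemize}
\item[($\ast$)] if $u$ and $v$ are each adjacent to a wall of the line, then every wall of $\Psi$ separating $u$ from $v$ belongs to the line.
\end{itemize}
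A root $\gamma = i\alpha_m + j\alpha_n$ with $m < n$ and $i,j \geq 1$ lies in $\Psi$ and satisfies $\alpha_m \subseteq \gamma \subseteq \alpha_n$. Thus ($\ast$) implies that the line is closed.

Step 3: galleries fixed by $S$. Call a panel of $\Delta_+$ \emph{special} if it contains $v_+$ and $(s_{\alpha_0}v)_+$ for some $v$ adjacent to $\partial\alpha_0$. Fix $u$ adjacent to $\partial\alpha_0$, and let $\pi$ be the corresponding special panel. We claim that if $c$ and $c'$ are $S$-fixed chambers with different projections to $\pi$, then every minimal gallery from $c$ to $c'$ has two consecutive chambers in a special panel.

Such a gallery is fixed by $S$, and two consecutive chambers in it have different projections to $\pi$. The panel $\pi'$ containing them is $S$-invariant and parallel to $\pi$. Let $i$ and $j$ be the types of $\pi$ and $\pi'$. Let $b$ be the projection of $u_+$ to $\pi'$, and let $w$ be the Weyl distance from $u_+$ to $b$. Then $S$ fixes $b$. Since the panels are parallel, we have $s_iw = ws_j$, and this element is longer than $w$ \cite[Chapter 21]{MPW}.

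It follows that $v = uw$ is adjacent to $\partial\alpha_0$, on the same side as $u$. By Step 1, no wall of $\Psi$ separates $u$ from $v$, so \ref{K1} and \ref{K3} show that $S$ centralises no non-trivial element of $U(u,v)$. But $b = yv_+$ for a unique $y \in U(u,v)$, and $S$ centralises $y$ by uniqueness. Hence $b = v_+$, and $\pi'$ is special, as claimed.

Step 4: the equations. Let $D$ be the set of solutions to
\[
x^p = 1, \qquad [x,hxh^{-1}] = 1, \qquad [x,\tau] = 1 \quad (\tau \in S).
\]
Clearly $\cU_0 \subseteq D$. Let $x \in D$. Since $h$ centralises $S$, \cref{fixed} gives a chamber $c$ of $\Delta_+$ fixed by $S$, $x$ and $h^{-1}xh$. Thus $x$ fixes $c$ and $hc$, and $S$ fixes every $h^mc$.

The chamber $h^mu_+$ corresponds to an element adjacent to $\partial\alpha_{2m}$. This element is separated from every element adjacent to $\partial\alpha_0$ by the walls $\partial\alpha_k$ with $k$ strictly between $0$ and $2m$. So the distance from $h^mu_+$ to the special panels tends to infinity with $|m|$, whereas its distance to $h^mc$ is constant. By Step 3, the chambers $h^mc$ and $h^mu_+$ have the same projection to $\pi$ when $|m|$ is large. The projection of $h^mu_+$ is one of $u_+$ and $(s_{\alpha_0}u)_+$ when $m < 0$, and the other when $m > 0$. Hence, for some $m$, the chambers $h^mc$ and $h^{m+1}c$ have different projections.

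Both are fixed by $h^mxh^{-m}$. By Step 3, this element fixes two chambers of a special panel. A $p$-element of $\PGL_2(\F_q)$ with two fixed points is trivial, so it fixes every chamber of that panel. Thus $x$ fixes $u'_+$ for some $u'$ adjacent to $\partial\alpha_{-2m}$.

The same argument in $\Delta_-$ shows that $x$ fixes $v'_-$ for some $v'$ adjacent to a wall of the line. By \ref{K3} we have $x \in T \ltimes U(u',v')$, and as $p \nmid |T|$, in fact $x \in U(u',v')$. Since $x$ centralises $S$, its factorisation involves only roots of $\Psi$. By ($\ast$) these are of the form $\pm\alpha_n$, and they all have the same sign. So $x \in \cU \cup \cV$.
\end{proof}

When the type is not $2$-spherical, an action on a tree can be used in place of the torus.

\begin{lem}\label{tree}
If $a_{ij}a_{ji} \geq 4$ for some $i \neq j$, then there is a closed line and a definable set $D$ with $\cU_0 \subseteq D \subseteq \cU \cup \cV$.
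\end{lem}

\begin{proof}
Put $J = \{i,j\}$, $K = I \setminus J$ and $J^\perp = \{k \in K \mid a_{ik} = a_{jk} = 0\}$. As $s_is_j$ has infinite order, we have $-\rho_i \subsetneq \rho_j$. Extend $\alpha_0 = -\rho_i$ and $\alpha_1 = \rho_j$ to a line. The roots $\pm\alpha_n$ are exactly the roots in $\Z\rho_i + \Z\rho_j$, so the line is closed.

The residues of $\Delta_+$ of types $I \setminus \{i\}$ and $I \setminus \{j\}$ are the vertices of a tree, whose edges are the residues of type $K$ (see \cite{HP}). The group $G$ acts on this tree without inversions. The element $h$ translates by two edges along the axis formed by the $K$-residues of the chambers $u_+$ with $u \in W_J$.

Let $D_0$ be the set of solutions to $x^p = 1$ and $[x,h^2xh^{-2}] = 1$. It contains $\cU_0$. Let $x \in D_0$. The finite group $\langle x,h^{-2}xh^2\rangle$ fixes a vertex, so $x$ fixes the geodesic from that vertex to its image under $h^2$. This geodesic contains four consecutive edges of the axis. Hence there is $u \in W_J$ such that $x$ stabilises the $K$-residues of $u_+$, $(us_i)_+$ and $(us_j)_+$.

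We claim that $x$ stabilises the $J^\perp$-residue of $u_+$. To see this, conjugate so that $u = 1$, and let $B$ be the stabiliser of $1_+$. Then $x \in BwB$ for some $w \in W_K$, and
\[
n_{\rho_i}^{-1}xn_{\rho_i} \in (Bs_iwB \cup Bs_iws_iB) \cap BW_KB.
\]
As $s_iw \notin W_K$, we obtain $w \in W_K \cap s_iW_Ks_i$. This group is generated by those $s_k$ with $k \in K$ that commute with $s_i$ \cite[Lemma 2.25]{AB}. The same holds for $j$, so $w \in W_{J^\perp}$, proving the claim. Likewise, $x$ stabilises the $J^\perp$-residue of $v_-$ for some $v \in W_J$.

We draw two conclusions. First, $x \in L_{J \cup J^\perp}$ by \ref{K5}. So $x$ is the product of an element of $L_J$ and an element commuting with $h$, and therefore $[x,h] \in L_J$. Second, if $x$ itself lies in $L_J$, then it also stabilises the $J$-residues of $u_+$ and $v_-$, and so it fixes these two chambers. As $x^p = 1$, it then lies in $U(u,v)$, which is contained in $\cU$ or in $\cV$.

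The set $\{[y,h] \mid y \in \cU_0\}$ is a subgroup of the abelian group $\cU_0$. The quotient is generated by the images of at most two root groups, so it is finite. Let $F \subseteq \cU_0$ be a transversal, and put
\[
D = \{x \in D_0 \mid x = [y,h]e \text{ for some } y \in D_0 \text{ and } e \in F\}.
\]
This set is definable and contains $\cU_0$. By the first conclusion it lies in $L_J$, and by the second it lies in $\cU \cup \cV$.
\end{proof}

From now on $G$ is as in \cref{main-thm}. The torus may act on the summands of $\cU_0$ through many different characters. We use further equations to keep only one of them, up to field automorphisms.

\begin{lem}\label{good-line}
There is a line $(\beta_n)$ and a character $\chi$ of $T$ such that:
\begin{enumerate}
\item the group $\cB = \langle U_{\beta_n} \mid n \in \Z\rangle$ is definable, and is the direct sum of the $U_{\beta_n}$;
\item on $T$, we have $\beta_n = \chi$ for even $n$ and $\beta_n = \sigma \circ \chi$ for odd $n$, where $\sigma$ is an automorphism of $\F_q$.
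\end{enumerate}
\end{lem}

\begin{proof}
Take a closed line and a set $D$ from \cref{large-q} or \cref{tree}, and fix $1 \neq e \in \cU_0$. If $x$ and $xe$ both lie in $D$, then they cannot both lie in $\cV$, since $\cU \cap \cV = \{1\}$. So one of them lies in $\cU$, and hence $x \in \cU$. It follows that $\cU_0$ is defined by
\[
(x \in D) \wedge (xe \in D) \wedge ([x,h^rxh^{-r}] = 1).
\]

Fix $k_0 \in N_0$, and let $\chi$ be the character given by $\alpha_{k_0}$. Let $N$ be the set of $n \in N_0$ such that $\alpha_n$ agrees on $T$ with some power $\chi^{p^j}$. Conjugation makes $\cU_0$ an $\F_p[T]$-module. Each $\alpha_n$ extends to a ring homomorphism $\F_p[T] \to \F_q$. This is onto, because $\alpha_n(T)$ contains all non-zero squares.

Let $\mathfrak m$ be the kernel of the homomorphism extending $\chi$. Then $\mathfrak m$ kills a non-trivial element of $U_{\alpha_n}$ exactly when it kills all of $U_{\alpha_n}$. This happens exactly when the two homomorphisms differ by an automorphism of $\F_q$, that is, when $n \in N$. So $\bigoplus_{n \in N} U_{\alpha_n}$ is cut out of $\cU_0$ by the finitely many equations
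\[
\prod_{\tau \in T}(\tau x\tau^{-1})^{c_\tau} = 1, \qquad \text{for } \sum_{\tau \in T} c_\tau\tau \in \mathfrak m.
\]

Let $k,n \in N$, with $\alpha_n = \alpha_k^{p^j}$ on $T$. Evaluating on $\alpha_k^\vee(\lambda)$ gives $\langle\alpha_n,\alpha_k^\vee\rangle \equiv 2p^j \pmod{q-1}$. Since $\alpha_{2k-n} = \langle\alpha_n,\alpha_k^\vee\rangle\alpha_k - \alpha_n$, we conclude that $\alpha_{2k-n}$ and $\alpha_n$ agree on $T$. In particular, $N$ is invariant under the reflection in each of its points. It is infinite, since a non-trivial power of $h$ centralises $T$. Therefore $N = k_0 + \ell\Z$, where $\ell$ is the least distance between two of its points. Put $\beta_n = \alpha_{k_0+\ell n}$. We have just seen that $\beta_{n+2}$ and $\beta_n$ agree on $T$, which gives (2).
\end{proof}

We can now construct the copy of $\PSL_2(R)$, where $R = \F_q[t,t^{-1}]$. Let $Z = \ker\chi$, and let $C$ be the centraliser of $Z$ in $G$. Note that $C$ contains $T$ and all the groups $U_{\pm\beta_n}$. Put $d = \diag(t,t^{-1})$.

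\begin{lem}\label{embedding}
There is a group isomorphism $X\colon (R,+) \to \cB$ and a homomorphism $\theta\colon \SL_2(R) \to C/Z$ with kernel $\{\pm1\}$, such that $\theta(e_{12}(f)) = X(f)Z$ for all $f \in R$.
\end{lem}

\begin{proof}
Define $\psi_0,\psi_1\colon \SL_2(\F_q) \to C$ by $\psi_0 = \varphi_{\beta_0}$ and $\psi_1 = \varphi_{\beta_1} \circ \sigma$, where $\sigma$ acts on the matrix entries. By \ref{K1}, for $i = 0,1$ and $\tau \in T$ we have
\begin{equation}\label{torus}
\tau\psi_i(e_{12}(a))\tau^{-1} = \psi_i(e_{12}(\chi(\tau)a)), \qquad \chi\bigl(\psi_i(\diag(\lambda,\lambda^{-1}))\bigr) = \lambda^2.
\end{equation}
Put $\nu_i = \psi_i(m_0) = n_{\beta_i}$ and $\eta = \nu_1\nu_0^{-1}$. By \eqref{torus}, we have $\nu_i^2 \in Z$. Define $X$ additively by
\[
X(at^{2k+i}) = \eta^k\psi_i(e_{12}(a))\eta^{-k} \in U_{\beta_{2k+i}} \qquad (k \in \Z,\ i \in \{0,1\}).
\]
This is an isomorphism by \cref{good-line}(1). By \cref{good-line}(2), conjugation by $\eta$ preserves $\chi$. Hence
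\begin{equation}\label{action}
\eta X(f)\eta^{-1} = X(t^2f), \qquad \tau X(f)\tau^{-1} = X(\chi(\tau)f) \quad (\tau \in T).
\end{equation}

Let $\Lambda = \diag(t,1)$, $\Gamma_0 = \SL_2(\F_q[t])$, $\Gamma_1 = \Lambda\Gamma_0\Lambda^{-1}$ and $\Gamma = \Gamma_0 \cap \Gamma_1$. We use three classical facts \cite[II.1.4, II.1.6, II.1.7]{Serre}:
\begin{itemize}
\item $\SL_2(R) = \Gamma_0 \ast_\Gamma \Gamma_1$;
\item (Nagao) $\Gamma_0$ is the free product of $\SL_2(\F_q)$ and the upper triangular subgroup of $\Gamma_0$, amalgamated along their intersection;
\item $\SL_2(R) = \Gamma\langle m_0,m_1\rangle\Gamma$, where $m_1 = \Lambda m_0\Lambda^{-1}$.
\end{itemize}
By Nagao's theorem, \eqref{torus} and \eqref{action}, there are homomorphisms $\theta_i\colon \Gamma_i \to C/Z$ for $i = 0,1$, given by
\[
\theta_i(\Lambda^iy\Lambda^{-i}) = \psi_i(y)Z \quad (y \in \SL_2(\F_q)), \qquad \theta_i(e_{12}(f)) = X(f)Z \quad (f \in t^i\F_q[t]).
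\]

The group $\Gamma$ consists of the matrices in $\Gamma_0$ whose upper right entry is divisible by $t$. By the Euclidean algorithm, it is generated by the constant diagonal matrices, $e_{12}(t\F_q[t])$ and $e_{21}(\F_q[t])$. The maps $\theta_0$ and $\theta_1$ agree on the first of these groups by \eqref{torus}, and on the second by definition. For the third, note that
\[
e_{21}(f) = m_0e_{12}(-f)m_0^{-1} = m_1e_{12}(-t^2f)m_1^{-1}.
\]
So the two images of $e_{21}(f)$ are the conjugates of $X(-f)Z$ by $\nu_0$ and by $\nu_1\eta$. These agree, because $\nu_1\eta = \nu_1^2\nu_0^{-2}\nu_0 \in Z\nu_0$. Thus $\theta_0$ and $\theta_1$ extend to a homomorphism $\theta$ on $\SL_2(R)$. As $d = m_1m_0^{-1}$, we have $\theta(d) = \eta Z$. It follows from \eqref{action} that $\theta(e_{12}(f)) = X(f)Z$ for all $f \in R$.

It remains to find the kernel, which contains $-1 = m_0^2$. Choose $u \in \beta_1 \setminus \beta_0$. The images of the generators of $\Gamma$ are represented in the group generated by $T$, the $U_{\beta_n}$ with $n \geq 1$ and the $U_{-\beta_n}$ with $n \leq 0$. This group fixes $u_+$. On the other hand, $\langle m_0,m_1\rangle/\{\pm1\}$ is infinite dihedral, and acts through $\theta$ on the standard apartment as $\langle s_{\beta_0},s_{\beta_1}\rangle$. Each of its non-trivial elements therefore moves $u_+$. The third fact above now gives $\ker\theta \leq \Gamma$.

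Since $\ker\theta$ is normal, the off-diagonal entries of its elements remain polynomials after conjugation by any power of $d$. So these elements are diagonal. They remain diagonal after conjugation by $e_{12}(1)$, and so they equal $\pm1$.
\end{proof}

The rest of the argument takes place in $R$. Call a subset of $R^n$ \emph{definable} if its image under $X$ is definable in $G$. Let $w$ be a word in constants from $\SL_2(R)$ and in matrices $e_{12}(f_i)$ and $e_{21}(f_i)$, where the $f_i$ are variables. Then the condition $w = \pm1$ is definable. Indeed, we may eliminate $e_{21}$ using $m_0$, replace each $e_{12}(f_i)$ by a variable ranging over $\cB$, and replace each constant by a representative in $C$ of its image under $\theta$. By \cref{embedding}, the condition holds exactly when the resulting word takes its value in the finite set $Z$.

Three familiar devices appear in the next lemma: the factorisation of $e_{12}(f)e_{21}(g)$ that underlies the Dennis--Stein symbols \cite{DS}, the partial fraction identity behind Hua's identity, and Pheidas's use of $y^p - y$ to recognise Frobenius powers \cite{Pheidas}. Put $\mathfrak a = (t^2-1)R$, and write $z_k = t^{2k}-1$ for $k \in \Z$.

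\begin{lem}\label{arithmetic}
The following are definable:
\begin{enumerate}
\item the graph of addition, and the ideal $\mathfrak a$;
\item $\Pi = \{(f,g,z_k) \mid f \in R,\ g \in \mathfrak a,\ k \in \Z,\ fg = z_k\}$;
\item $\{(z_k,z_l,z_{k+l}) \mid k,l \in \Z\}$, and the set of pairs $(z_k,z_l)$ with $k \mid l$;
\item $\{z_k \mid k \neq 0\}$;
\item the graphs of $f \mapsto f^2$ and $f \mapsto f^p$;
\item the set of pairs $(z_k,z_l)$ with $k \mid^p l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Use $e_{12}(f)e_{12}(g) = e_{12}(f+g)$ and $[d,e_{12}(f)] = e_{12}((t^2-1)f)$.

(2). A matrix $m \in \SL_2(R)$ satisfies $[m,d] = \pm1$ if and only if it is diagonal. Indeed, comparing the traces of $mdm^{-1}$ and $\pm d$ forces $[m,d] = 1$. Now
\[
e_{12}(f)e_{21}(g) = \begin{pmatrix}1+fg&f\\g&1\end{pmatrix}.
\]
The product $e_{21}(g')e_{12}(f)e_{21}(g)e_{12}(f')$ has the same upper left entry. It is diagonal for some $f'$ and $g'$ exactly when $1+fg$ is a unit, and in that case it equals
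\[
M(f,g) = \diag(1+fg,(1+fg)^{-1}).
\]
So in a definable condition we may require that $M(f,g)$ exists, and then use it in words.

The units of $R$ congruent to $1$ modulo $\mathfrak a$ are precisely the powers $t^{2k}$. Hence $(f,g,z) \in \Pi$ if and only if $g,z \in \mathfrak a$ and the matrices $M(f,g)$ and $M(1,z)$ exist and are equal up to sign. The sign causes no ambiguity, since both upper left entries are powers of $t$.

(3). The set of all $z_k$ is defined by $(1,z,z) \in \Pi$. We have $k+l = m$ if and only if $M(1,z_k)M(1,z_l) = \pm M(1,z_m)$. Moreover, $k \mid l$ if and only if $z_k$ divides $z_l$ in $R$, that is, if and only if $(f,z_k,z_l) \in \Pi$ for some $f$.

(4). By (3), it is enough to define the non-zero integers using addition and divisibility. We have $k \neq 0$ if and only if there are integers $a,b,n$ with
\[
k \mid a, \qquad (5n+2) \mid b, \qquad a+b = 1.
\]
These conditions say that $k$ is coprime to some integer of the form $5n+2$. This fails for $k = 0$, and holds for $k \neq 0$ by the Chinese remainder theorem.

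(5). Consider the condition on $(f,s)$ that there exist $g_1,g_2 \in R$ and $k \neq 0$ with
\begin{equation}\label{hua}
(f,g_1,z_k) \in \Pi, \qquad (f+1,g_2,z_k) \in \Pi, \qquad (s,g_1-g_2,z_k) \in \Pi.
\end{equation}
It is definable by (1), (2) and (4). If it holds, then
\[
f(f+1)(g_1-g_2) = (f+1)z_k - fz_k = z_k = s(g_1-g_2).
\]
As $z_k \neq 0$, we obtain $s = f^2+f$.

Conversely, suppose that $f \neq 0,-1$ and $s = f^2+f$. The ring $R/(t^2-1)sR$ is finite, and $t$ is a unit in it. So $(t^2-1)s$ divides $z_k$ for some $k \geq 1$, and then $g_1 = z_k/f$ and $g_2 = z_k/(f+1)$ satisfy \eqref{hua}. Adjoining the pairs $(0,0)$ and $(-1,0)$, we see that the graph of $f \mapsto f^2+f$ is definable. Hence so is the graph of squaring.

This completes the proof of (5) if $p = 2$. If $p$ is odd, then the identity $2fg = (f+g)^2 - f^2 - g^2$ defines multiplication, and thus $f \mapsto f^p$.

(6). We claim that $l = kp^r$ for some $r \geq 0$ if and only if $k \mid l$ and
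\begin{equation}\label{frobenius}
z_l - z_k = y^p - y \quad \text{for some } y \in R.
\end{equation}
If $l = kp^r$, take $y = \sum_{i=0}^{r-1} t^{2kp^i}$. For the converse, the case $k = 0$ is clear, so write $2k = jp^i$ with $p \nmid j$. Define an additive map $\mu\colon R \to \F_q$ by
\[
\mu\Bigl(\sum_e a_et^e\Bigr) = \sum_{n \geq 0} a_{jp^n}^{1/p^n}.
\]
Then $\mu(y^p) = \mu(y)$ for all $y$. So \eqref{frobenius} gives $\mu(t^{2l}) = \mu(t^{2k}) = 1$, and hence $2l = jp^n$ for some $n$. Since $k \mid l$, we have $n \geq i$, proving the claim. By (1), (3) and (5) this relation is definable. Applying it to $l$ or to $-l$ defines $k \mid^p l$.
\end{proof}

All the relations in Denef's theorem are now available.

\begin{proof}[Proof of \cref{main-thm}]
The map $k \mapsto X(z_k)$ is an injection $\Z \to G$. By \cref{arithmetic}(3) and (6), its image is definable, and so are the images of addition, $\mid$ and $\mid^p$. Fix formulas defining these sets. Substituting them turns any system as in \cref{denef}, effectively, into a positive existential sentence over $G$. This sentence holds if and only if the system has a solution. An algorithm for the Diophantine problem in $G$ would therefore contradict \cref{denef}.
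\end{proof}

\begin{proof}[Proof of \cref{main-cor}]
We have interpreted $(\Z,+,\mid,1)$ in $G$ with finitely many parameters. Multiplication is first-order definable in this structure, using the fact that $k(k+1)$ is a least common multiple of $k$ and $k+1$ (see \cite{Robinson}). So $G$ interprets the ring $\Z$ with parameters. Every structure with this property has an undecidable theory without parameters, because Robinson arithmetic is finitely axiomatised and essentially undecidable \cite{TMR}.
\end{proof}

\section{Further Questions}

For $q \leq 5$, the walls selected by the torus in \cref{large-q} may cross, and \cref{tree} does not apply to $2$-spherical types. Some of the remaining groups are covered by \cite{MP}. By \cref{embedding,arithmetic}, it would be enough to find a line as in \cref{good-line} in each of the others.

\begin{qu}
Does every infinite split Kac--Moody group over a finite field contain a line as in \cref{good-line}?
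\end{qu}

Our construction of $\PSL_2(\F_q[t,t^{-1}])$ depends on the split rank one subgroups and on the commutator formula. Neither is available in an arbitrary lattice arising from a root group datum.

\begin{qu}
Is there an infinite twin building lattice with a decidable Diophantine problem?
\end{qu}

The proof uses systems with many equations, and so it does not address the following.

\begin{qu}
Is there an algorithm deciding whether a single equation has a solution in a given infinite rank two Kac--Moody group over a finite field?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{BMP} E. Bunina, A. Myasnikov and E. Plotkin, The Diophantine problem in Chevalley groups, arXiv:2304.06259.

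\bibitem{Caprace} P.-E. Caprace, ``Abstract'' homomorphisms of split Kac--Moody groups, \emph{Mem. Amer. Math. Soc.} 198 (2009), no. 924.

\bibitem{CR09} P.-E. Caprace and B. R\'emy, Simplicity and superrigidity of twin building lattices, \emph{Invent. Math.} 176 (2009), 169--221.

\bibitem{CR12} P.-E. Caprace and B. R\'emy, Simplicity of twin tree lattices with non-trivial commutation relations, arXiv:1209.5372.

\bibitem{DG} F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, \emph{J. Topol.} 3 (2010), 343--404.

\bibitem{Denef} J. Denef, The Diophantine problem for polynomial rings of positive characteristic, in \emph{Logic Colloquium '78}, North-Holland, 1979, 131--145.

\bibitem{DS} R. K. Dennis and M. R. Stein, The functor $K_2$: a survey of computations and problems, in \emph{Algebraic K-theory II}, Lecture Notes in Mathematics 342, Springer, 1973.

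\bibitem{DM} V. Diekert and A. Muscholl, Solvability of equations in graph groups is decidable, \emph{Internat. J. Algebra Comput.} 16 (2006), 1047--1069.

\bibitem{DLS} M. Duchin, H. Liang and M. Shapiro, Equations in nilpotent groups, \emph{Proc. Amer. Math. Soc.} 143 (2015), 4723--4731.

\bibitem{GL} R. D. Gray and A. Levine, The Diophantine problem in the Baumslag--Gersten group, arXiv:2607.24189.

\bibitem{HP} F. Haglund and F. Paulin, Constructions arborescentes d'immeubles, \emph{Math. Ann.} 325 (2003), 137--164.

\bibitem{Makanin} G. S. Makanin, Equations in a free group, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1199--1273.

\bibitem{Marquis} T. Marquis, \emph{An introduction to Kac--Moody groups over fields}, EMS Textbooks in Mathematics, 2018.

\bibitem{MP} J. Morita and E. Plotkin, Elementary equivalence of Kac--Moody groups, arXiv:2103.04575.

\bibitem{MPW} B. M\"uhlherr, H. P. Petersson and R. M. Weiss, \emph{Descent in buildings}, Annals of Mathematics Studies 190, Princeton University Press, 2015.

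\bibitem{Pheidas} T. Pheidas, Hilbert's tenth problem for fields of rational functions over finite fields, \emph{Invent. Math.} 103 (1991), 1--8.

\bibitem{Remy} B. R\'emy, Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es, \emph{Ast\'erisque} 277 (2002).

\bibitem{Robinson} J. Robinson, Definability and decision problems in arithmetic, \emph{J. Symbolic Logic} 14 (1949), 98--114.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{TMR} A. Tarski, A. Mostowski and R. M. Robinson, \emph{Undecidable theories}, North-Holland, 1953.

\bibitem{Tits} J. Tits, Uniqueness and presentation of Kac--Moody groups over fields, \emph{J. Algebra} 105 (1987), 542--573.

\end{thebibliography}

\end{document}
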